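# Statistics for overlapping spheres without the Poisson assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** A union of balls with independent, identically distributed radii is observed. The centres form a stationary point process whose law is unknown. If arbitrarily small radii can occur, the union is shown to determine the radius distribution. If the radii also have connected support, it determines the law of the centres. The first statement extends to convex grains. An explicit estimator is then constructed for the radius distribution on a compact interval on which the density is bounded away from zero. It satisfies a functional central limit theorem at the parametric rate, and its asymptotic covariance can be estimated consistently. The centres need only be ergodic and satisfy local moment conditions. No mixing assumption is made.

## 1 Introduction

Let $\Phi=\{\xi_i\}$ be a stationary simple point process in $\mathbb R^d$, $d\ge2$. Let $R_1,R_2,\dots$ be independent positive random variables with distribution $\mathbb G$, independent of $\Phi$. Writing $B(x,r)$ for a closed ball, we study the *germ-grain model*
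$$Z:=\bigcup_i B(\xi_i,R_i).\tag{1.1}$$
With $U:=[0,1)^d$, our standing assumptions are
$$\gamma:=\mathbb E\Phi(U)>0,\qquad \mathbb E\Phi(U)^2<\infty,\qquad \mathbb ER_1^d<\infty.\tag{1.2}$$
Bounded sets then meet only finitely many balls. A ball is *visible* if a relatively open piece of its boundary lies in $\partial Z$. The visible balls can be read off from $Z$. They form a biased sample, and the bias depends on the law of $\Phi$.

For Poisson germs, the recovery of $\mathbb G$ has been studied in [9, 17, 18, 10]. Hug, Last, Pawlas and Weil [12] introduced a family of ratio-unbiased estimators and proved their asymptotic normality. These methods use the fact that the other balls, seen from a typical ball, again form the same Boolean model. For general germs, the corresponding formulas contain unknown Palm probabilities [11]. Statistical work beyond the Poisson case has concentrated on specified families, such as cluster models [8] and Quermass-interaction models [19, 5]. We know of no earlier uniqueness theorem or estimator for (1.1) in which both $\mathbb G$ and the law of $\Phi$ are unspecified.

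We show that no model for the germs is needed.

* If $0\in\operatorname{supp}\mathbb G$, the law of $Z$ determines $\mathbb G$. If the support is also an interval, it determines the entire law of $\Phi$ (Theorem 2.1).
* The distribution of general convex grains is determined if they can be arbitrarily small and $\Phi$ has a pair correlation function (Theorem 2.2).
* The estimator (1.7) below converges at the rate $|W|^{-1/2}$ in a window of volume $|W|$, with a Gaussian limit process. This holds however slowly the correlations of $\Phi$ decay (Theorem 4.1).

To describe the estimator, let $\sigma$ be the uniform distribution on the unit sphere $\mathbb S^{d-1}$, and put
$$E_i(r):=\Big\{u\in\mathbb S^{d-1}:\ \xi_i+ru\notin\bigcup_{j\ne i}B(\xi_j,R_j)\Big\}.$$
This is the part of the $i$-th sphere that would be exposed if its radius were $r$. We measure it by
$$F_i(r):=\begin{cases}\sigma(E_i(r)),&d\ge3,\\ \Psi(E_i(r))^2,&d=2.\end{cases}\tag{1.3}$$
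Here $\Psi(E):=\inf\sum_l\phi(\sigma(A_l))$, where $\phi(t):=t-t^2/2$ and the infimum is over finite covers of $E$ by closed arcs $A_l$. The whole circle counts as an arc. Define
$$X_i:=F_i(R_i),\qquad Y_i:=F_i'(R_i),\qquad s(r):=\mathbb E\sum_{\xi_i\in U}F_i(r).$$

Suppose that $\mathbb G$ has a density $g$. The function $F_i$ cannot be observed, but $X_i$ and $Y_i$ can, and both vanish for invisible balls. Moreover, $F_i$ does not depend on $R_i$. Hence the radii weighted by $X_i$ have intensity $gs$, and the radii weighted by $Y_i$ have intensity $gs'$. The ratio of these two intensities is the logarithmic derivative of the unknown bias $s$.

Fix $I=[a,b]\subset(0,\infty)$. Let $W_n:=[-n,n)^d$ and $v:=|W_n|$. Divide $I$ into consecutive intervals $I_1,\dots,I_m$ of equal length $h$, where $m=m_n$ satisfies
$$m/v^{1/2}\to\infty,\qquad m/v^{4/7}\to0.\tag{1.4}$$
Let $\sum^{(k)}$ denote summation over all $i$ with $\xi_i\in W_n$ and $R_i\in I_k$. With $0/0:=0$, put
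$$S_k:=\sum\nolimits^{(k)}X_i,\qquad \hat\ell_k:=\frac{\sum^{(k)}Y_i}{S_k},\qquad \hat\lambda_k:=\hat\ell_k+\frac{\sum^{(k)}X_i(Y_i-\hat\ell_kX_i)}{S_k^2},\tag{1.5}$$
$$\hat\Lambda(t):=\sum_k\hat\lambda_k\,|I_k\cap[a,t]|.\tag{1.6}$$
We estimate $H(t):=\mathbb G([a,t])/\mathbb G(I)$, $t\in I$, by
$$\hat H_n(t):=\sum_i\omega_i\mathbf 1\{R_i\le t\},\qquad \omega_i:=\frac{X_ie^{-\hat\Lambda(R_i)}}{\sum_jX_je^{-\hat\Lambda(R_j)}}.\tag{1.7}$$
Both sums run over the balls with centre in $W_n$ and radius in $I$. Only the part of $Z$ within distance $b+1$ of $W_n$ is used. If $\mathbb G(I)=1$, then $H$ is the distribution function of the radii.

Several ingredients have precedents. The correction of a sampling bias by an integrated rate resembles the Lynden-Bell estimator for truncated data [16]. The last term in (1.5) is Tin's correction of a ratio estimator [22]. Derivatives of exposed areas occur in molecular geometry [3]. Conditional centring as a substitute for mixing is known from [13, 4].

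Section 2 treats uniqueness. Section 3 contains the first and second order properties of the weights, and Section 4 the limit theorem. Section 5 supplies the additional argument needed in the plane. The letter $C$ denotes finite constants that may change from line to line.

## 2 Uniqueness

In this section we also consider models $Z=\bigcup_i(\xi_i+K_i)$ with convex grains. The $K_i$ are independent convex bodies with interior points and common distribution $\mathbb Q$, and they are independent of $\Phi$. Their circumcentres are at the origin $o$, so that $o\in K_i$. We write $\rho(K)$ for the circumradius and assume (1.2) with $R_1=\rho(K_1)$.

**Theorem 2.1.** *Let $(\Phi,\mathbb G)$ and $(\Phi',\mathbb G')$ be two spherical models whose union sets have the same law. If $0\in\operatorname{supp}\mathbb G$, then $\mathbb G=\mathbb G'$. If in addition $\operatorname{supp}\mathbb G$ is an interval, then $\Phi$ and $\Phi'$ have the same law.*

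**Theorem 2.2.** *Let $(\Phi,\mathbb Q)$ and $(\Phi',\mathbb Q')$ be two models with convex grains whose union sets have the same law. Assume that both germ processes have absolutely continuous second factorial moment measures, and that $\mathbb Q(\rho\le\varepsilon)>0$ for all $\varepsilon>0$. Then $\mathbb Q=\mathbb Q'$. If in addition all components of $Z$ are almost surely bounded, then $\Phi$ and $\Phi'$ have the same law.*

We first show that a convex component of $Z$ is a grain. The use of caps below follows Ewald, Larman and Rogers [6]; see [7] for stronger results of this kind.

**Lemma 2.3.** *In either setting, almost surely every convex union of finitely many grains is equal to one of them.*

*Proof.* Let $L$ be such a union, and discard the grains contained in other grains of the union. Suppose that no two remaining grains have a common boundary point with a common outer normal. Their intersections with $\partial L$ are then disjoint closed sets covering the connected set $\partial L$. So one grain contains $\partial L$, and it equals $L$.

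For balls the supposition holds, because two balls with a common boundary point and a common outer normal are nested.

For convex bodies $K,M$, it suffices to show that
$$\{y-z:\ y\in K,\ z\in M,\ y+z\in\partial(K+M)\}$$
is a Lebesgue null set. The economic cap covering theorem [2] shows that $\partial(K+M)$ can be covered by finitely many caps of $K+M$ of arbitrarily small total volume. Let $P$ be one of these caps, with direction $u$, and fix support points $y_0\in K$ and $z_0\in M$ in direction $u$. If $y+z\in P$, then $y+z_0$ and $y_0+z$ also belong to $P$. Hence $y-z\in y_0-z_0+(P-P)$. The Rogers–Shephard inequality $|P-P|\le\binom{2d}d|P|$ (see [21]) finishes the proof. ∎

*Proof of Theorems 2.1 and 2.2.* For a bounded open set $W$ with $|\partial W|=0$, define the event $V_W:=\{Z\cap\partial W=\emptyset\}$ and the finite measure
$$J_W(\cdot):=\mathbb P\big(\Phi\cap W\in\cdot\,,\ \text{no grain with germ outside $W$ meets }\overline W\big).$$
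Grains are connected and contain their germs. The law of the germs in $W$ together with their grains, restricted to $V_W$, is therefore
$$\mathbf 1\{y+K_y\subset W\text{ for all }y\in\varphi\}\ J_W(d\varphi)\prod_{y\in\varphi}\mathbb Q(dK_y).\tag{2.1}$$

Put $q(\varepsilon):=\mathbb Q(\rho\le\varepsilon)$. Given $\Phi$, the outer grains miss $\overline W$ with probability at least $\prod_{\xi_j\notin W}q(\operatorname{dist}(\xi_j,W)/2)$. This is almost surely positive, since the factors are positive and their differences from $1$ are summable by (1.2). Thus $J_W$ has the same null sets as the law of $\Phi\cap W$.

**Step 1: small components.** Let $J_W^{(k)}$ be the restriction of $J_W$ to configurations of $k$ points. Consider the event that $V_W$ occurs and $Z\cap W$ has exactly $k$ components, all of circumradius at most $\varepsilon$. The law of their circumcentres, restricted to this event, is
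$$q(\varepsilon)^k\big(J_W^{(k)}+o(1)\big),\qquad\varepsilon\to0,$$
with an error measured in total variation. Indeed, configurations with more than $k$ germs contribute at most $q(\varepsilon)^{k+1}$, and dominated convergence applies to those with exactly $k$ germs.

The same formula holds for the primed model, whose union has the same law. In particular $q'(\varepsilon)>0$ for all $\varepsilon>0$. After exchanging the models if necessary, we may choose a sequence $\varepsilon\to0$ along which $q'(\varepsilon)/q(\varepsilon)\to c\in[1,\infty]$. The value $c=\infty$ would force $J_W'^{(k)}=0$ for all $k\ge1$, which is impossible. Consequently, for every $W$,
$$J'_W(d\varphi)=c^{-\operatorname{card}\varphi}J_W(d\varphi).\tag{2.2}$$
Let $\widetilde{\mathbb Q}:=\mathbb Q'/c$, a measure of mass at most one. We shall prove $\mathbb Q=\widetilde{\mathbb Q}$. This gives $c=1$, $\mathbb Q=\mathbb Q'$ and $J_W=J'_W$.

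**Step 2: one large component.** Fix $0<\delta<r_0$ and an open ball $W\supset\overline U+B(o,r_0)$. Let $\mathcal K\subset\{\delta\le\rho\le r_0\}$ be a Borel set of centred bodies. Consider the event that $V_W$ occurs and that $Z\cap W$ consists of one component $x+K$, with $x\in U$ and $K\in\mathcal K$, and exactly $k$ further components, each of circumradius at most $\varepsilon<\delta$.

By Lemma 2.3, $x+K$ is a grain with germ $x$. Every other germ in $x+K$ has its grain inside $x+K$. There are at least $k$ germs in $W\setminus(x+K)$, and their grains have circumradius at most $\varepsilon$.

Divide the probability of this event by $q(\varepsilon)^k$ and pass to the limit. As in Step 1, only configurations with exactly $k$ germs outside $x+K$ survive. Do this in both models, use (2.2), and sum over $k$. We obtain
$$w(K;\mathbb Q)\,\mathbb Q(dK)=w(K;\widetilde{\mathbb Q})\,\widetilde{\mathbb Q}(dK)\quad\text{on }\{\rho\le r_0\},\tag{2.3}$$
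where
$$w(K;\mathbb Q):=\int\sum_{x\in\varphi\cap U}\ \prod_{\substack{y\in\varphi\cap(x+K)\\ y\ne x}}\mathbb Q\{M:y+M\subset x+K\}\ J_W(d\varphi).$$

Let $\Delta:=|\mathbb Q-\widetilde{\mathbb Q}|$ be the variation measure. By uniqueness of the circumball, $y+M\subset x+K$ and $y\neq x$ imply $\rho(M)<\rho(K)$. Telescoping the products gives
$$|w(K;\mathbb Q)-w(K;\widetilde{\mathbb Q})|\le\mathbb E\Phi(W)^2\ \Delta\{\rho<\rho(K)\}.\tag{2.4}$$
Suppose that
$$\inf_{\rho(K)\le r_0}w(K;\mathbb Q)>0.\tag{2.5}$$
Then (2.3) and (2.4) yield $\Delta(dK)\le C\Delta\{\rho<\rho(K)\}\widetilde{\mathbb Q}(dK)$ on $\{\rho\le r_0\}$. Iterating this inequality, we get
$$\Delta\{\rho\le r_0\}\le2C^l\,\widetilde{\mathbb Q}^{\otimes l}\{\rho(K_1)>\dots>\rho(K_l)\}\le 2C^l/l!\to0 .$$
So (2.5) implies $\mathbb Q=\widetilde{\mathbb Q}$ on $\{\rho\le r_0\}$.

**Step 3: the grain distribution in Theorem 2.2.** If (2.5) failed, Blaschke's selection theorem would give $K^{(l)}\to K$ with $w(K^{(l)};\mathbb Q)\to0$, where $K$ may be lower dimensional. Almost surely no difference of two distinct germs lies in the null set $\partial K$. A difference outside $K$ is eventually outside $K^{(l)}$. A difference in the interior of $K$ has a fixed neighbourhood that is eventually inside $K^{(l)}$, so the corresponding factor in $w$ stays bounded away from zero.

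Fatou's lemma now gives $\liminf_l w(K^{(l)};\mathbb Q)>0$, a contradiction. Since $r_0$ is arbitrary, $\mathbb Q=\widetilde{\mathbb Q}$.

**Step 4: the radius distribution in Theorem 2.1.** Fix $W\supset\overline U+B(o,1)$. Since $\Phi$ is simple, there is $r_1\in(0,1)$ such that
$$\int\sum_{x\in\varphi\cap U}\mathbf 1\{\varphi\cap B(x,r_1)=\{x\}\}\,J_W(d\varphi)>0.$$
This gives (2.5) for radii up to $r_1$. Hence $\mathbb G$ and $\widetilde{\mathbb G}:=\mathbb G'/c$ agree on $(0,r_1]$.

Now take any $r_0>r_1$, and choose $W$ as in Step 2. Let $\tau:=\sigma\{u:u_1>1/2\}$. Call a ball $B(x,r)$, with $x\in U$ and $r\in[r_1,r_0]$, *dominant* if

* $V_W$ occurs,
* more than the fraction $1-\tau$ of $\partial B(x,r)$ lies in $\partial Z$, and
* $|Z\cap W|<\frac32|B(x,r)|$.

A dominant ball is a grain, and all other grains in $W$ have radius less than $r$. To see this, let $y\ne x$ be the germ of a grain of radius at least $r$. If $\|y-x\|\le r$, the interior of this grain covers at least the fraction $\tau$ of $\partial B(x,r)$. Otherwise, half of $B(y,r)$ lies outside $B(x,r)$.

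By (2.1), the mean measure of the dominant radii is $w^*(r;\mathbb G)\mathbb G(dr)$, where
$$w^*(r;\mathbb G):=\int\sum_{x\in\varphi\cap U}\mathbb G^{\otimes(\varphi\setminus\{x\})}\{B(x,r)\text{ is dominant}\}\,J_W(d\varphi).$$
Dominance depends on $Z$ alone, so (2.2) gives (2.3) for $w^*$ on $[r_1,r_0]$. The preceding paragraph gives (2.4). Given $\varphi$ and $x$, the ball $B(x,r)$ is dominant for every $r\in[r_1,r_0]$ once the other radii are small enough. This gives (2.5) on $[r_1,r_0]$. The same iteration proves $\mathbb G=\widetilde{\mathbb G}$ on $(0,r_0]$.

**Step 5: the germs when all components are bounded.** Let $A$ be a compact set. Enumerate as $W^1,W^2,\dots$ the finite unions of rational open balls that contain $A$. Almost surely some $V_{W^l}$ occurs, since the components meeting $A$, together with $A$, form a compact set at positive distance from the rest of $Z$.

For a finite index set $L$, put $W:=\bigcup_{l\in L}W^l$. The event $\bigcap_{l\in L}V_{W^l}$ says that $V_W$ occurs and that the grains in $W$ miss every $\partial W^l$, $l\in L$. By (2.1), the law of $\Phi\cap A$ restricted to this event is the same in both models. Inclusion-exclusion and monotone convergence complete the proof of Theorem 2.2.

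**Step 6: the germs in Theorem 2.1.** Let $r_*\le\infty$ be the upper end of $\operatorname{supp}\mathbb G$. Given a compact set $A$, choose finitely many points $z_l$ such that every point of $A$ is at distance less than $r_*$ from one of them. Let $T$ be the union of the balls $B(z_l,\delta)$, with $\delta$ so small that they are disjoint. Put
$$d_i:=\operatorname{dist}(\xi_i,T),\qquad O:=\{y:0<\operatorname{dist}(y,T)<r_*\},\qquad G(t):=\mathbb G((0,t)).$$
Then $\Pi:=\mathbb P(Z\cap T=\emptyset\mid\Phi)=\prod_jG(d_j)$.

Let $D\subset O$ be compact, and let $f\ge0$ be bounded, measurable and zero outside $D^k$. As $\mathbb G$ is already known, the following sum over tuples of distinct visible balls is a known function of $Z$:
$$M_\varepsilon:=\mathbf 1\{Z\cap T=\emptyset\}\sum_{i_1,\dots,i_k}f(\xi_{i_1},\dots,\xi_{i_k})\prod_{l=1}^k\frac{\mathbf 1\{R_{i_l}>d_{i_l}-\varepsilon\}}{\mathbb G((d_{i_l}-\varepsilon,d_{i_l}))}.$$
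The denominators are positive because the support is an interval.

Almost surely the germs outside $T$ have unique and pairwise different nearest points in $T$. Indeed, by stationarity, no germ is equidistant from two of the $z_l$, and no $z_l$ lies on a line through two germs.

Fix a tuple of germs and condition on all other balls, assuming that they miss $T$. The nearest point of $\xi_{i_l}$ then has positive distance from these balls and from the balls $B(\xi_{i_{l'}},d_{i_{l'}})$, $l'\ne l$. For small $\varepsilon$, all $k$ balls are therefore visible whenever their radii lie in the intervals $(d_{i_l}-\varepsilon,d_{i_l})$. It follows that
$$\mathbb E[M_\varepsilon\mid\Phi]\longrightarrow\sum_{i_1,\dots,i_k}f(\xi_{i_1},\dots,\xi_{i_k})\prod_{j\notin\{i_1,\dots,i_k\}}G(d_j),$$
where the sum now runs over all tuples of distinct germs. The limit is also an upper bound for $\mathbb E[M_\varepsilon\mid\Phi]$. It is at most $\|f\|_\infty\sup_N N^k\vartheta^{N-k}$, where $\vartheta:=\sup_{y\in D}G(\operatorname{dist}(y,T))<1$.

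Letting $\varepsilon\to0$ in $\mathbb EM_\varepsilon$, we thus determine all factorial moment measures of $\Phi\cap D$ under the finite measure $\Pi\,d\mathbb P$. Its total mass is $\mathbb P(Z\cap T=\emptyset)$. Since $\mathbb E[\Pi\vartheta^{-\Phi(D)}]\le1$, the moment problem is determinate. Hence the law of $\Phi\cap O$ under $\Pi\,d\mathbb P$ is determined.

On $\{\Phi(T)=0\}$, the weight $\Pi$ is almost surely a known positive function of $\Phi\cap O$. Dividing by it determines $\mathbb P(\Phi\cap A\in\cdot\,,\Phi(T)=0)$. Now let $\delta\to0$. ∎

**Remark 2.4.** Simplicity cannot be omitted, because doubling every germ has the same effect on $Z$ as squaring the distribution function of the radii.

The condition $0\in\operatorname{supp}\mathbb G$ cannot be omitted either, even if $Z\neq\mathbb R^d$. Let $\Phi$ be a uniform shift of $\mathbb Z^2$. Let $\mathbb G=(\mathbb G_1+\mathbb G_2)/2$, with $\mathbb G_1$ uniform on $(0.706,0.707)$ and $\mathbb G_2$ concentrated on $(0.8,0.9)$. Every vacant point lies within distance $0.01$ of the centre of a lattice square. A large disc covers the four adjacent regions of this kind and meets no others. So the law of $Z$ does not depend on $\mathbb G_2$.

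## 3 First and second order properties

From now on the grains are balls and $\mathbb G$ has a density $g$. For $j\ne i$, put $D_{ij}:=\|\xi_i-\xi_j\|$. Let $\kappa_{ij}(r)$ be the fraction of $\partial B(\xi_i,r)$ covered by the $j$-th ball. It is the measure of the cap
$$\Big\{u\in\mathbb S^{d-1}:\ \frac{\langle u,\xi_j-\xi_i\rangle}{D_{ij}}\ge c_{ij}(r)\Big\},\qquad c_{ij}(r):=\frac{r^2+D_{ij}^2-R_j^2}{2rD_{ij}}.\tag{3.1}$$

**Lemma 3.1.** *The functions $F_i$ are locally absolutely continuous on $(0,\infty)$, and*
$$|F_i'|\le\sum_{j\neq i}|\kappa_{ij}'|\quad\text{almost everywhere.}\tag{3.2}$$
*Almost surely $Y_i$ exists for every $i$. The pair $(X_i,Y_i)$ is zero for an invisible ball. For a visible ball, it is determined by $Z$ in any neighbourhood of the boundary of that ball.*

*Proof.* For fixed $j$, the caps (3.1) are concentric. Monotonicity and subadditivity of $\sigma$ and $\Psi$, together with $\Psi\le1/2$, give
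$$|F_i(r)-F_i(t)|\le\sum_j|\kappa_{ij}(r)-\kappa_{ij}(t)|.$$
Each $\kappa_{ij}$ is locally absolutely continuous, and on a bounded interval only finitely many are non-zero. This proves the first assertion. Given $\Phi$, the radius $R_i$ has a density and is independent of $F_i$, so $Y_i$ exists.

Given $\Phi$, apply Sard's theorem to the maps $x\mapsto(\|x-\xi_j\|^2)_{j\in L}$ for finite sets $L$. It shows that almost surely the spheres through any one point have linearly independent normals there. Consequently
$$P:=\partial B(\xi_i,R_i)\cap\partial Z$$
consists exactly of the points of the $i$-th sphere that lie in no other open ball. Moreover, every sphere through a point of $P$ is visible in each neighbourhood of that point.

A sufficiently small open neighbourhood of the compact set $P$ meets only balls whose boundaries meet $P$. Outside this neighbourhood, the $i$-th sphere is covered by other open balls. By compactness this remains true for radii near $R_i$. So $E_i(r)$, for $r$ near $R_i$, is determined by the visible spheres meeting $P$, and it is empty if $P=\emptyset$. ∎

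**Proposition 3.2.** *The function $s$ is locally absolutely continuous, and $s'(r)=\mathbb E\sum_{\xi_i\in U}F_i'(r)$ almost everywhere. The radii of the balls with centre in $U$, weighted by $X_i$ and by $Y_i$, have mean densities $m_0=gs$ and $m_1=gs'$, respectively. On an interval containing $r_0$ on which $s>0$ and $g>0$, we have almost everywhere*
$$g(r)=\frac{m_0(r)}{s(r_0)}\exp\Big(-\int_{r_0}^r\frac{m_1(t)}{m_0(t)}\,dt\Big).\tag{3.3}$$
*If $0\in\operatorname{supp}\mathbb G$, then $s>0$ on $(0,\infty)$.*

*Proof.* The function $c_{ij}$ has at most one critical point, so $\kappa_{ij}$ has total variation at most $2$. Hence $\int_a^b|F_i'|$ is at most twice the number of balls meeting $B(\xi_i,b)$. The sum of these numbers over $\xi_i\in U$ has mean at most
$$\mathbb E\Phi(U)^2\sum_{z\in\mathbb Z^d}\mathbb P(R_1\ge\|z\|-C)<\infty.$$
Fubini's theorem gives the assertions on $s$. Independence of $R_i$ and $F_i$ gives the mean densities, where the positive and negative parts of $Y_i$ are treated separately. Formula (3.3) follows.

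If $0\in\operatorname{supp}\mathbb G$, then, given $\Phi$, any point that is not a germ is uncovered with positive probability. So the open set $E_i(r)$ is non-empty with positive probability, and $s(r)>0$. ∎

For the limit theorem we make the following assumptions.

**(A1)** The process $\Phi$ is ergodic, $\Phi(U)$ has moments of all orders, and for some $\delta>0$,
$$\mathbb E\sum_{\xi_i\in U}\ \sum_{j\ne i:\,D_{ij}\le1}D_{ij}^{-1-\delta}<\infty.$$

**(A2)** We have $g(t)\le C(1+t)^{-d-1}$ for all $t>0$. On $I$, the density $g$ has bounded variation and is bounded away from zero.

**(A3)** The function $s$ is positive on $I$.

The last condition in (A1) holds if $\Phi$ has a hard core, or a pair correlation function that is bounded near the origin. Condition (A3) says that balls of every radius in $I$ can be visible. It is automatic if $0\in\operatorname{supp}\mathbb G$.

Put $N_i:=\Phi(B(\xi_i,4b+\sqrt d))$.

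**Lemma 3.3.** *Under (A1) and (A2),*
$$\mathbb E\sum_{\xi_i\in U}N_iF_i'(r)^2\le C\quad\text{for almost all }r\in I.$$

*Proof.* Fix $i$ and $r$, and drop the index $i$ from $D_{ij}$, $c_{ij}$ and $\kappa_{ij}$. Put
$$g_j:=\sup\{g(t):t\ge D_j-b\},\qquad L_i:=\sum_{j\ne i}g_j.$$
If $0<\kappa_j<1$, let $\alpha$ be the angle between the outer normals at a point where the two spheres cross. Then $R_j\ge D_j-b$, and
$$\partial_rc_j=\frac1{D_j}-\frac{c_j}r=-\cos\alpha\ \partial_{R_j}c_j.\tag{3.4}$$
Thus $|\kappa_j'|\le\partial_{R_j}\kappa_j$. Substituting $\kappa_j$ for $R_j$, we obtain for measurable $f\ge0$ that
$$\mathbb E\big[|\kappa_j'|f(\kappa_j)\mid\Phi\big]\le g_j\int_0^1f(w)\,dw.\tag{3.5}$$
The first expression in (3.4) also gives
$$|\kappa_j'|\le C(1+D_j^{-1})(1-c_j^2)^{(d-3)/2}.\tag{3.6}$$

Given $\Phi$, the variables $\kappa_j'$ are independent. For $d\ge3$ the last factor in (3.6) is bounded, so (3.2) and (3.5) yield
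$$\mathbb E[F_i'(r)^2\mid\Phi]\le C(1+L_i)\Big(L_i+\sum_{j\neq i:\,D_j\le1}D_j^{-1}\Big).\tag{3.7}$$
For $d=2$, this inequality is proved in Section 5.

If $\xi_i\in U$, then $\Phi(U)$, $N_i$ and $L_i$ are all bounded by $C\sum_z(1+\|z\|)^{-d-1}\Phi(z+U)$, which has moments of all orders. The lemma follows from (3.7), (A1) and Hölder's inequality. ∎

## 4 Asymptotic normality

For $r,t\in I$, let $A_t(r):=H(r\wedge t)-H(r)H(t)$. Define
$$\psi_i(t):=\frac{\mathbf 1\{R_i\in I\}}{g(R_i)}\Big(\frac{A_tF_i}s\Big)'(R_i).\tag{4.1}$$

**Theorem 4.1.** *Assume (A1)–(A3) and (1.4). Then $\sqrt v\,(\hat H_n-H)$ converges in distribution, with respect to the supremum norm on $I$, to a continuous centred Gaussian process with covariance*
$$\Gamma(t,t')=\mathbb E\sum_{\xi_i\in U}\ \sum_{j:\,\|\xi_j-\xi_i\|\le2b}\psi_i(t)\psi_j(t').\tag{4.2}$$
*Moreover,*
$$\Gamma(t,t)\ge \frac{H(t)(1-H(t))}{\gamma\,\mathbb G(I)},$$
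*so the asymptotic variance is positive for $a<t<b$.*

The rate is the same as that of the empirical distribution function of all radii, hidden ones included.

Let $\mathcal J:=\{i:R_i\in I\}$ and $\mathcal J_n:=\{i\in\mathcal J:\xi_i\in W_n\}$. We write $\mathbb E_*$ for conditional expectation given $\Phi$, $\mathcal J$ and all radii outside $I$. Under this conditioning, the remaining radii are independent with density $g/\mathbb G(I)$ on $I$. Unless stated otherwise, sums over $i$ and $j$ run over $\mathcal J_n$.

Call a family $(\zeta_i)_{i\in\mathcal J}$ *local* if $\zeta_i$ depends only on the conditioning variables and on the radii of the germs within distance $2b$ of $\xi_i$. The functions $F_i|_I$ have this property. Local variables attached to sets of germs more than $4b$ apart are conditionally independent. Put
$$\|\zeta\|_n^2:=\frac1v\sum_iN_i\mathbb E_*\zeta_i^2,\qquad \nu_n\zeta(t):=\frac1{\sqrt v}\sum_i\big(\zeta_i\mathbf 1\{R_i\le t\}-\mathbb E_*[\zeta_i\mathbf 1\{R_i\le t\}]\big).$$
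We use the mean ergodic theorem [14] for the marked process, which is ergodic as an independent marking of an ergodic process.

**Lemma 4.2.** *(i) Every local family satisfies $\mathbb E_*\sup_t|\nu_n\zeta(t)|^2\le C\|\zeta\|_n^2$.*

*(ii) Consider finitely many local families that are defined in a translation invariant way, do not depend on $n$, and satisfy $\mathbb E\|\zeta\|_n^2<\infty$. The processes $\nu_n\zeta$ converge jointly to continuous centred Gaussian processes. The limiting covariances are the limits in probability of the conditional covariances.*

*Proof.* We may assume $\zeta_i\ge0$. Let $Q_z(t)$ be the sum of $\zeta_i\mathbf 1\{R_i\le t\}$ over the germs in $z+U$. The cubes can be divided into a fixed number of classes within which these increasing processes are conditionally independent. For each class and $p\in\{2,4\}$,
$$\mathbb E_*\sup_t\Big|\sum_z\big(Q_z(t)-\mathbb E_*Q_z(t)\big)\Big|^p\le C\,\mathbb E_*\Big(\sum_zQ_z(b)^2\Big)^{p/2}.\tag{4.3}$$
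This is the maximal inequality for independent manageable processes [20, Section 7]. Its entropy condition holds because a non-negative, coordinatewise increasing curve with end point $x$ is covered by $O(\varepsilon^{-2})$ Euclidean balls of radius $\varepsilon\|x\|$. Since $Q_z(b)^2\le\sum_{\xi_i\in z+U}N_i\zeta_i^2$, part (i) follows.

By (i), it suffices to prove (ii) for the truncated families $\zeta_i\mathbf 1\{\zeta_i\le L,\,N_i\le L\}$. Then $Q_z\le L^2$. The conditional covariances involve only pairs of germs within distance $4b$, so they converge to constants by the ergodic theorem. The central limit theorem for uniformly bounded arrays with dependency graphs of bounded degree [1] gives convergence of the finite-dimensional distributions.

Next partition $I$ into intervals of length $\delta$. The increment of $Q_z$ over one of them is non-zero with conditional probability at most $C\delta$. By (4.3) with $p=4$, the oscillation of $\nu_n\zeta$ on this interval has fourth moment at most $C(\delta^2+\delta/v)$. The sum over the intervals is at most $C(\delta+1/v)$. This proves asymptotic equicontinuity. ∎

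*Proof of Theorem 4.1.* **Step 1: the conditional bias.** Let
$$s_n(r):=\frac1{v\,\mathbb G(I)}\sum_i\mathbb E_*F_i(r).$$
Lemma 3.3 and Jensen's inequality over the unit cubes give $\mathbb Es_n'(r)^2\le C$ for almost all $r\in I$. By the ergodic theorem and dominated convergence,
$$\|s_n'-s'\|_2\to0,\qquad\|s_n-s\|_\infty\to0\qquad\text{in probability},\tag{4.4}$$
with norms taken on $I$. We may therefore work on the event $\|s_n-s\|_\infty\le\frac12\min_Is$. No rate is needed in (4.4), because we shall compare $\hat\Lambda$ with
$$\Lambda_n(t):=\log\big(s_n(t)/s_n(a)\big).$$

Put $\mu:=vh$ and
$$x_k:=\mathbb E_*S_k=v\int_{I_k}gs_n,\qquad \ell_k:=\frac1{x_k}\mathbb E_*\sum\nolimits^{(k)}Y_i=\frac v{x_k}\int_{I_k}gs_n'.$$
Let $p$ and $\ell$ be the step functions with values $x_k/\mu$ and $\ell_k$ on $I_k$. Then $p$ is bounded above and away from zero. Also $|p-gs|\le\delta_n+C\|s_n-s\|_\infty$, where the deterministic functions $\delta_n$ tend to zero boundedly almost everywhere. Hence $\ell\to s'/s$ in $L^2(I)$ in probability.

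Define the local families
$$u_i:=Y_i-\ell(R_i)X_i,\qquad\zeta_i^n:=\frac{u_i}{p(R_i)},\qquad\zeta_i:=\frac{(F_i/s)'(R_i)}{g(R_i)},\qquad\eta_i:=\frac{X_i}{\mathbb G(I)s(R_i)}.$$
For functions $f_1,f_2$ that depend only on the conditioning variables,
$$\|(f_1(R_i)Y_i+f_2(R_i)X_i)_i\|_n^2\le C\int_If_1^2B_n+\frac Cv\|f_2\|_2^2\sum_iN_i.$$
Here $B_n(r):=v^{-1}\sum_iN_i\mathbb E_*F_i'(r)^2$ has bounded mean by Lemma 3.3. It follows that
$$\|u\|_n=O_{\mathbb P}(1),\qquad\|\zeta^n-\zeta\|_n=o_{\mathbb P}(1).\tag{4.5}$$

Call a random function $e$ on $I$ *negligible* if
$$\sup_I|e|=o_{\mathbb P}(1)\qquad\text{and}\qquad h\sum_k\sup_{I_k}|e|=o_{\mathbb P}(v^{-1/2}).$$
In Steps 2–4 we prove that, with $\beta_n:=\nu_n\zeta$,
$$\hat\Lambda-\Lambda_n-v^{-1/2}\beta_n\quad\text{is negligible.}\tag{4.6}$$

**Step 2: discretization.** Put $b_k:=\int_{I_k}|s_n'|$. Then
$$\Big|\int_{I_k}\Big(\ell-\frac{s_n'}{s_n}\Big)\Big|=\Big|\int_{I_k}\frac{s_n'}{s_n}\Big(\frac{gs_n}p-1\Big)\Big|\le Cb_k\big(\operatorname{osc}_{I_k}g+b_k\big).$$
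We have $\mathbb Eb_k\le Ch$ and $\sum_kb_k^2\le h\|s_n'\|_2^2$. As $g$ has bounded variation, these errors sum to $O_{\mathbb P}(h)$. The integral over an initial part of $I_k$ is at most $Cb_k$ in absolute value. Since $h=o(v^{-1/2})$, the function $t\mapsto\int_a^t\ell-\Lambda_n(t)$ is negligible.

**Step 3: expansion of the ratios.** Let
$$U_k:=\sum\nolimits^{(k)}u_i,\qquad V_k:=S_k-x_k,\qquad P_k:=\sum\nolimits^{(k)}X_iu_i,\qquad\varepsilon_n:=\max_k\frac{|V_k|}{x_k}.$$
Both $U_k$ and $V_k$ are conditionally centred. Locality and (4.5) give
$$\sum_k\mathbb E_*\big(U_k^2+V_k^2+|P_k|\big)=O_{\mathbb P}(v).\tag{4.7}$$

Put $n_z:=\Phi(z+U)$. The contribution of the cube $z+U$ to $S_k$ is at most $n_z$, and it is non-zero with conditional probability at most $Cn_zh$. Expanding the fourth moment within each class of independent cubes, we get
$$\max_k\mathbb E_*V_k^4\le C\Big(h\sum_zn_z^5+\Big(h\sum_zn_z^3\Big)^2\Big)=O_{\mathbb P}(\mu^2).$$
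Thus $\varepsilon_n=O_{\mathbb P}(m^{1/4}\mu^{-1/2})=o_{\mathbb P}(1)$.

By (1.5),
$$\hat\lambda_k-\ell_k=\frac{U_k}{S_k}+\frac{P_k}{S_k^2}-\frac{U_k}{S_k^3}\sum\nolimits^{(k)}X_i^2.$$
Since $0\le X_i\le1$, on the event $\{\varepsilon_n\le1/2\}$ this becomes
$$\hat\lambda_k-\ell_k=\frac{U_k}{x_k}-\frac{U_kV_k-P_k}{x_k^2}+O\Big(\frac{\varepsilon_n(|U_kV_k|+|P_k|)+|U_k|}{\mu^2}\Big).\tag{4.8}$$
By (4.7), the error terms, multiplied by $h$, sum to
$$O_{\mathbb P}(\varepsilon_n\mu^{-1}+\mu^{-3/2})=O_{\mathbb P}(m^{7/4}v^{-3/2})=o_{\mathbb P}(v^{-1/2}).$$

The integral of the first term in (4.8) is the linear interpolation of $v^{-1/2}\nu_n\zeta^n$ between the end points of the intervals $I_k$. By (4.5) and Lemma 4.2, it equals $v^{-1/2}\beta_n+o_{\mathbb P}(v^{-1/2})$ uniformly.

**Step 4: the quadratic term.** Put $\tau_i:=(\mathbb E_*u_i^2)^{1/2}$, $u_{ik}:=u_i\mathbf 1\{R_i\in I_k\}$ and $X_{ik}:=X_i\mathbf 1\{R_i\in I_k\}$. A bar denotes conditional centring. For $l\le m$,
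$$\sum_{k\le l}\frac{\mu^2}{x_k^2}(U_kV_k-P_k)=\sum_{i,j}T_{ij},\qquad T_{ij}:=\sum_{k\le l}\frac{\mu^2}{x_k^2}\big(\bar u_{ik}\bar X_{jk}-\mathbf 1\{i=j\}u_{ik}X_{ik}\big).$$
Since $\mathbb E_*X_{jk}\le Ch$ and $\mathbb E_*|u_{ik}|\le C\sqrt h\,\tau_i$, we have
$$|T_{ij}|\le C\big(|u_i|\chi_{ij}+h|u_i|+\sqrt h\,\tau_i\big).$$
Here $\chi_{ij}$ is the indicator that $i\neq j$ and that $R_i,R_j$ lie in the same interval $I_k$. As $\mathbb E_*\chi_{ij}\le Ch$, it follows that $\mathbb E_*|T_{ij}|\le C\sqrt h\,\tau_i$. The pairs within distance $4b$ therefore contribute at most $C\sqrt h\sum_iN_i\tau_i=O_{\mathbb P}(v\sqrt h)$ in conditional $L^1$-norm.

Call the other pairs distant. For a distant pair, $R_j$ is conditionally independent of $(u_i,R_i)$, so $\mathbb E_*T_{ij}^2\le Ch\tau_i^2$. For two distant pairs, $\mathbb E_*T_{ij}T_{i'j'}=0$ unless they can be matched so that matched germs are within distance $4b$. Indeed, otherwise one of the four centred factors is independent of the other three. A given pair $(i,j)$ has at most $2N_iN_j$ matches. Hence
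$$\mathbb E_*\Big(\sum_{(i,j)\text{ distant}}T_{ij}\Big)^2\le Ch\sum_iN_i\tau_i^2\sum_jN_j=O_{\mathbb P}(hv^2).$$

These bounds do not depend on $l$. So at each end point of an interval $I_l$, the integral of the second term in (4.8) has conditional $L^1$-norm at most
$$O_{\mathbb P}(h\mu^{-2}v\sqrt h)=O_{\mathbb P}(v^{-1/2}\mu^{-1/2}),$$
uniformly in $l$. This integral is linear between the end points, and its supremum is $O_{\mathbb P}(1/\mu)$ by (4.7). It is therefore negligible, and (4.6) is proved.

**Step 5: the limit.** Put
$$H_n(t):=\frac1{v\,\mathbb G(I)}\sum_i\frac{X_i\mathbf 1\{R_i\le t\}}{s_n(R_i)},\qquad M_n(t):=\int_a^te^{\Lambda_n-\hat\Lambda}\,dH_n.$$
Then $\hat H_n=M_n/M_n(b)$, and $\mathbb E_*H_n=H$ exactly. By (4.4) and Lemma 4.2(i), we have $\sqrt v(H_n-H)=\nu_n\eta+o_{\mathbb P}(1)$ uniformly.

On $\{\varepsilon_n\le1/2\}$, every $I_k$ has $dH_n$-measure at most $Ch$. A negligible function $e$ thus satisfies $\int|e|\,dH_n=o_{\mathbb P}(v^{-1/2})$. Moreover, $\int_a^t\beta_n\,d(H_n-H)=o_{\mathbb P}(1)$ uniformly, as one sees by approximating the asymptotically equicontinuous process $\beta_n$ by step functions on a fixed partition. Expanding the exponential and using (4.6), we obtain
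$$\sqrt v\,(M_n-H)(t)=\nu_n\eta(t)-\int_a^t\beta_n\,dH+o_{\mathbb P}(1)$$
uniformly in $t$. Lemma 4.2(ii) and division by $M_n(b)$ now give a continuous centred Gaussian limit for $\sqrt v(\hat H_n-H)$.

It remains to identify the covariance. For $i\in\mathcal J$,
$$\psi_i(t)=(\mathbf 1\{R_i\le t\}-H(t))\,\eta_i+A_t(R_i)\,\zeta_i.\tag{4.9}$$
Since $A_t(a)=A_t(b)=0$, integration by parts gives $-\int\beta_n\,dA_t=\int A_t\,d\beta_n$. Therefore
$$\sqrt v\,(\hat H_n-H)(t)=\frac1{\sqrt v}\sum_i\big(\psi_i(t)-\mathbb E_*\psi_i(t)\big)+o_{\mathbb P}(1).$$
If all other radii are held fixed, the conditional mean of $\psi_i(t)$ is
$$\frac1{\mathbb G(I)}\int_a^b(A_tF_i/s)'(r)\,dr=0.\tag{4.10}$$
Hence $\mathbb E_*\psi_i(t)=0$. Also $\mathbb E_*\psi_i(t)\psi_j(t')=0$ if $D_{ij}>2b$, because $\psi_j(t')$ then does not depend on $R_i\in I$. The ergodic theorem gives (4.2).

Finally, (4.10) shows that only the diagonal terms contribute to
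$$\frac1v\mathbb E_*\sum_{i,j}\psi_i(t)\big(\mathbf 1\{R_j\le t\}-H(t)\big)=\frac{A_t(t)s_n(t)}{s(t)}\longrightarrow H(t)(1-H(t)).$$
As $\operatorname{card}\mathcal J_n/v\to\gamma\mathbb G(I)$, the Cauchy–Schwarz inequality gives the lower bound for $\Gamma(t,t)$. ∎

The covariance can also be estimated without a model for $\Phi$. Let $\hat A_t$ be defined like $A_t$, with $\hat H_n$ in place of $H$. For $i\in\mathcal J_n$ with $R_i\in I_k$, put
$$\hat\zeta_i:=\frac{\mu(Y_i-\hat\ell_kX_i)}{S_k},\qquad \hat\psi_i(t):=(\mathbf 1\{R_i\le t\}-\hat H_n(t))\,v\omega_i+\hat A_t(R_i)\,\hat\zeta_i.$$
These quantities vanish for invisible balls.

**Proposition 4.3.** *Under the assumptions of Theorem 4.1, for all $t,t'\in I$,*
$$\hat\Gamma_n(t,t'):=\frac1v\sum_{i,j:\,\|\xi_i-\xi_j\|\le2b}\hat\psi_i(t)\hat\psi_j(t')\longrightarrow\Gamma(t,t')\quad\text{in probability}.$$
*In particular, $\sqrt v\,(\hat H_n(t)-H(t))/\hat\Gamma_n(t,t)^{1/2}$ is asymptotically standard normal for $a<t<b$.*

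*Proof.* The preceding proof shows that $v\omega_i=\eta_i(1+o_{\mathbb P}(1))$ and $\hat A_t=A_t+o_{\mathbb P}(1)$, both uniformly. Furthermore,
$$\hat\zeta_i=\frac{x_k}{S_k}\zeta_i^n-\frac{\mu U_kX_i}{S_k^2}.$$
The squares of the last terms, weighted by $N_i/v$, sum to at most $C(v\mu)^{-1}\max_iN_i\sum_kU_k^2$ on $\{\varepsilon_n\le1/2\}$. This is $o_{\mathbb P}(1)$ by (4.7), since (A1) gives $\max_iN_i=O_{\mathbb P}(v^\epsilon)$ for every $\epsilon>0$.

Together with (4.5) and (4.9), we get $v^{-1}\sum_iN_i(\hat\psi_i(t)-\psi_i(t))^2=o_{\mathbb P}(1)$. By the Cauchy–Schwarz inequality we may therefore replace $\hat\psi$ by $\psi$ in $\hat\Gamma_n$. The ergodic theorem finishes the proof. ∎

## 5 The planar case

For $d=2$, the last factor in (3.6) is $1/\sin(\pi\kappa_j)$, which is not integrable. The argument used for $d\ge3$ thus fails at nearly tangent circles. The weight (1.3) removes both singularities: $\Psi$ ignores very short gaps between exposed arcs, and the square damps circles that are almost completely covered.

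*Proof of (3.7) for $d=2$.* All lengths on the circle are measured by $\sigma$. For almost every $r$, the circle $\partial B(\xi_i,r)$ is tangent to no other circle and contains no crossing point of two others. If $E_i(r)$ is empty or is the whole circle, then $F_i'(r)=0$. Otherwise $E_i(r)$ consists of finitely many arcs whose end points move smoothly with $r$.

Since $\phi$ is increasing and concave, there is an optimal cover by disjoint arcs $A_l$ whose end points are end points of exposed arcs. As $r$ varies, the cost of this cover is a smooth upper bound for $\Psi(E_i(\cdot))$, with equality at $r$. The two derivatives therefore agree for almost every $r$. An end point of $A_l$ belonging to the $j$-th cap contributes at most $\frac12(1-\sigma(A_l))|\kappa_j'|$ to the absolute value of this derivative.

Suppose that $w:=\kappa_j\in(0,1/25)$. Let $\Omega_j$ be the event that another cap has an end point within distance $2\sqrt w$ of the $j$-th cap. If $\Omega_j$ fails, this neighbourhood of the cap is either covered by another disc or exposed outside the cap. In the first case the $j$-th cap contributes nothing.

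In the second case it contributes only if it is a gap of the optimal cover. The covering arcs on its two sides then have lengths $x,y\ge2\sqrt w$. If they were different arcs, joining them would lower the cost, because
$$\phi(x+w+y)\le\phi(x)+\phi(y)-xy+w<\phi(x)+\phi(y).$$
So they are the same arc, and its factor $1-\sigma(A_l)$ equals $w$.

Since also $\Psi(E_i(r))\le1-\kappa_j$ for every $j$, we obtain
$$|F_i'(r)|\le2\sum_jT_j,\qquad T_j:=|\kappa_j'|(1-\kappa_j)\chi_j.$$
Here $\chi_j:=\kappa_j$ if $\kappa_j<1/25$ and $\Omega_j$ fails, and $\chi_j:=1$ otherwise.

The $k$-th cap has half-angle $\theta=\pi\kappa_k$, and $R_k^2=r^2+D_k^2-2rD_k\cos\theta$. Hence $dR_k/d\theta=rD_k\sin\theta/R_k\le b$. Given $\Phi$, the density of $\kappa_k$ on $(0,1)$ is thus at most $\pi bg_k$. By independence of the radii,
$$\mathbb E[\chi_j^2\mid\Phi,R_j]\le C(1+L_i)\sqrt{\kappa_j}.$$
Now (3.5) and (3.6) give
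$$\mathbb E[T_j^2\mid\Phi]\le C(1+L_i)(1+D_j^{-1})\,g_j\int_0^1\frac{\sqrt w\,(1-w)^2}{\sin\pi w}\,dw,$$
and the integral is finite. For $j\ne k$, independence and (3.5) give
$$\mathbb E[T_jT_k\mid\Phi]\le\mathbb E\big[|\kappa_j'||\kappa_k'|\mid\Phi\big]\le g_jg_k.$$
Summation proves (3.7). ∎

**Remark 5.1.** The proof also shows how to compute the planar weights. List the exposed arcs of a visible circle, and choose the gaps to be bridged so that $\Psi_i=\sum_l\phi(\sigma(A_l))$ is minimal. Let $\alpha_l^\pm$ be the angles between the outer normals of the crossing circles at the two ends of $A_l$. By (3.4) and the law of sines,
$$X_i=\Psi_i^2,\qquad Y_i=\frac{\Psi_i}{\pi R_i}\sum_l(1-\sigma(A_l))(\cot\alpha_l^-+\cot\alpha_l^+).$$
A fully exposed circle has $X_i=1/4$ and $Y_i=0$. The estimator therefore needs only the visible arcs and the angles at their ends.

**Remark 5.2.** The estimators of [12] need no density, so Theorem 4.1 does not contain their limit theorem for Poisson germs. Our theorem also concerns a fixed compact range of radii. The factor $1/g$ in (4.1), familiar from inverse density weighting [15], would require further conditions where $g$ tends to zero. We make no claim that $\Gamma$ is the smallest possible asymptotic covariance. Uniqueness of the germ law remains open when $Z$ has unbounded components and the grains are general convex bodies, or balls whose radius distribution has gaps in its support.

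## References

1. Baldi, P., Rinott, Y. On normal approximations of distributions in terms of dependency graphs, *Ann. Probab.* **17** (1989), 1646–1650.
2. Bárány, I., Larman, D. G. Convex bodies, economic cap coverings, random polytopes, *Mathematika* **35** (1988), 274–291.
3. Bryant, R., Edelsbrunner, H., Koehl, P., Levitt, M. The area derivative of a space-filling diagram, *Discrete Comput. Geom.* **32** (2004), 293–308.
4. Comets, F., Janžura, M. A central limit theorem for conditionally centred random fields with an application to Markov fields, *J. Appl. Prob.* **35** (1998), 608–621.
5. Dereudre, D., Lavancier, F., Staňková Helisová, K. Estimation of the intensity parameter of the germ-grain Quermass-interaction model when the number of germs is not observed, *Scand. J. Statist.* **41** (2014), 809–829.
6. Ewald, G., Larman, D. G., Rogers, C. A. The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space, *Mathematika* **17** (1970), 1–20.
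7. Fu, J. H. G., Pokorný, D., Rataj, J. Kinematic formulas for sets defined by differences of convex functions, *Adv. Math.* **311** (2017), 796–832.
8. Ghorbani, H., Stoyan, D. Estimating the intensity of germ-grain models with overlapping grains, *Image Anal. Stereol.* **22** (2003), 147–152.
9. Hall, P. *Introduction to the Theory of Coverage Processes*, Wiley, New York, 1988.
10. Heinrich, L., Werner, M. Kernel estimation of the diameter distribution in Boolean models with spherical grains, *J. Nonparametr. Statist.* **12** (2000), 147–176.
11. Hug, D., Last, G. On support measures in Minkowski spaces and contact distributions in stochastic geometry, *Ann. Probab.* **28** (2000), 796–850.
12. Hug, D., Last, G., Pawlas, Z., Weil, W. Statistics for Poisson models of overlapping spheres, arXiv:1301.1499 (2013).
13. Jensen, J. L., Künsch, H. R. On asymptotic normality of pseudo likelihood estimates for pairwise interaction processes, *Ann. Inst. Statist. Math.* **46** (1994), 475–486.
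14. Kallenberg, O. *Foundations of Modern Probability*, 2nd edition, Springer, New York, 2002.
15. Lewbel, A., Schennach, S. M. A simple ordered data estimator for inverse density weighted expectations, *J. Econometrics* **136** (2007), 189–211.
16. Lynden-Bell, D. A method of allowing for known observational selection in small samples applied to 3CR quasars, *Mon. Not. R. Astron. Soc.* **155** (1971), 95–118.
17. Molchanov, I. S. Estimation of the size distribution of spherical grains in the Boolean model, *Biometrical J.* **32** (1990), 877–886.
18. Molchanov, I. S. *Statistics of the Boolean Model for Practitioners and Mathematicians*, Wiley, Chichester, 1997.
19. Møller, J., Helisová, K. Likelihood inference for unions of interacting discs, *Scand. J. Statist.* **37** (2010), 365–381.
20. Pollard, D. *Empirical Processes: Theory and Applications*, Institute of Mathematical Statistics, Hayward, 1990.
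21. Rogers, C. A., Shephard, G. C. The difference body of a convex body, *Arch. Math.* **8** (1957), 220–233.
22. Tin, M. Comparison of some ratio estimators, *J. Amer. Statist. Assoc.* **60** (1965), 294–307.
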